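# Capacity and Energy Efficiency Analysis of Small Cell Networks with Cooperating Multi-antenna Base Stations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network MIMO processes the signals of all base stations (BSs) jointly, so its sum capacity is the benchmark for every other use of the antennas in a small cell network. For randomly placed nodes with finitely many antennas, however, this capacity has only been approximated. In this paper, we model BSs and users as independent Poisson point processes and derive an explicit expression $C_*$, determined by two scalar equations. We prove that $C_*$ is an upper bound on the capacity per unit area under every shadowing law, including no shadowing. It exceeds the capacity by at most a constant per spatial stream, whatever the densities, the number of antennas and the power. The constant is below 6 bits for pathloss exponent 4. We then prove that $C_*$ is the exact capacity in the limit of strong shadowing, for Poisson, hexagonal and all other stationary ergodic layouts. In the same limit, the SINR of the optimal linear receiver has a one-sided stable law. As consequences, we obtain the throughput scaling at every BS-user density ratio, and show that the limiting SINR law at the most energy efficient operating point depends only on the pathloss exponent.

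**Index Terms:** Poisson point process, stochastic geometry, network MIMO, sum capacity, outage probability, energy efficiency.

## I. Introduction

An operator can raise the throughput of a cellular network by adding BSs, by adding antennas, or by letting the BSs cooperate. Li, Zhang and Letaief [1] quantified the first two options for a Poisson network with maximal ratio transmission. They noted that the best use of the antennas was unknown, and proposed network MIMO and its energy efficiency for future study. In this paper, we ask for the largest throughput that a given deployment can deliver under any coding and signal processing scheme.

### A. Related Works and Motivation

The capacity under joint processing is a log-determinant of the channel matrix of the whole network. It is known for Wyner's regular model [2]. For a large matrix with i.i.d. entries of finite variance, it is given by the formula of Verdú and Shamai [3]. Neither model has random distances.

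The Poisson point process (PPP) model [4] has random distances, but its standard tools apply to sums of received powers and do not handle a determinant. Results on cooperation in this model therefore treat particular schemes [5], [6], or let the number of antennas tend to infinity [7]. The closest earlier work is that of Cottatellucci [8], who posed the capacity per unit area as a Euclidean random matrix problem and obtained an approximation. To our knowledge, neither an exact expression nor a constant-gap characterization has been proved.

We build on four earlier ideas.

- Ali, Cardinal and Gagnon [9] found the SINR law of a single minimum mean square error (MMSE) receiver in a Poisson field.
- Strong shadowing makes the signals at one observer look Poisson [10], [11].
- Heavy-tailed random matrices lead to stable laws and to recursions on a Poisson weighted tree [12], [13]. For single-antenna BSs, equations (7) below correspond to those of [12] for covariance matrices with i.i.d. heavy-tailed entries.
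- Our upper bound uses the interpolation method of spin glass theory [14], [15].

The models of [12]–[15] have no geometry. In the plane, neighboring BSs hear the same users, and the main task is to control this dependence.

### B. Contributions

We show that in a Poisson network the spatial dependence can only lower the capacity, and that it does so by at most a constant per stream (Theorem 1). We then show that the resulting upper bound is attained under strong shadowing for every ergodic layout, and we find the outage probability in that limit (Theorem 2). Finally, we derive the throughput scaling and the most energy efficient operating point.

We assume perfect channel knowledge, unlimited backhaul and independent shadowing across links. Channel estimation imposes further limits [16], which are not modeled here.

### C. Paper Organization

Section II gives the model, and Section III states the main results. Section IV applies them to throughput and energy efficiency. Section V evaluates an example, and Section VI concludes. The longer proofs are in the Appendix, and Table I collects the notation.

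**Table I. Key notation**

| Symbol | Meaning |
|---|---|
| $\lambda_b,\lambda_u$ | BS and user densities |
| $M$ | Antennas per BS |
| $\lambda_{\min},\lambda_{\max}$ | Smaller and larger of $\lambda_u$ and $M\lambda_b$ |
| $\alpha,\delta$ | Pathloss exponent $\alpha>2$, and $\delta=2/\alpha$ |
| $P$ | Transmit power per user, with unit noise power |
| $\kappa$ | $\pi\Gamma(1-\delta)P^\delta$ |
| $C$ | Sum capacity per unit area, in nats |

## II. System Model and Network Performance Metrics

### A. The Network Model

Unless stated otherwise, BSs and users form independent homogeneous PPPs $\Phi_b$ and $\Phi_u$. We keep the $N_b$ BSs and $N_u$ users in $\mathbb T=[0,L)^2$, measure distances with wrap-around, and let $L\to\infty$. Each user has one antenna. The channel between user $u$ and BS $b$ is
$$\sqrt{g_{bu}}\,\mathbf h_{bu},\qquad g_{bu}=P\xi_{bu}r_{bu}^{-\alpha},$$
where $r_{bu}$ is their distance and $\mathbf h_{bu}\sim\mathcal{CN}(0,\mathbf I_M)$. The shadowing variables $\xi_{bu}$ are copies of a variable $\xi\ge0$. All fading and shadowing variables are independent. We absorb a constant into $P$ so that $\mathrm E\xi^\delta=1$. The case $\xi=1$ is the channel model of [1].

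The mean area in the plane over which the gain from a node exceeds $t$ is $\nu(t,\infty)=\pi P^\delta t^{-\delta}$. The measure $\nu$ satisfies
$$\int(1-e^{-st})\,\nu(dt)=\kappa s^\delta,\qquad \int\frac{st}{1+st}\,\nu(dt)=\kappa\Gamma(1+\delta)s^\delta. \tag{1}$$

### B. Network Performance Metrics

Let $\mathbf H$ be the $MN_b\times N_u$ channel matrix, with columns $\mathbf H_u$. The uplink sum capacity and its mean per unit area are
$$\mathcal L=\log\det(\mathbf I+\mathbf H\mathbf H^\dagger),\qquad C_L=\mathrm E\mathcal L/L^2. \tag{2}$$
The MMSE receiver over all BSs is the optimal linear receiver. It gives user $u$
$$\mathrm{SINR}_u=\mathbf H_u^\dagger\Big(\mathbf I+\sum_{u'\ne u}\mathbf H_{u'}\mathbf H_{u'}^\dagger\Big)^{-1}\mathbf H_u,\qquad e_u\triangleq\frac1{1+\mathrm{SINR}_u}=\big[(\mathbf I+\mathbf H^\dagger\mathbf H)^{-1}\big]_{uu}. \tag{3}$$

The mean of a quantity for the *typical user* is its expected sum over users divided by $\lambda_uL^2$. The typical BS is defined likewise. The outage probability is the probability that the typical user has $\mathrm{SINR}\le\hat\gamma$. We write $C$ and $p_{\rm out}$ for any limit points of $C_L$ and of this probability as $L\to\infty$. All statements hold for every choice of limit points.

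With the hardware parameters of [1], the energy efficiency is
$$\eta_{\rm EE}=\frac{C}{\lambda_uP/\eta+\lambda_b(MP_{\rm c}+P_0)}, \tag{4}$$
where $\eta$ is the amplifier efficiency, $P_{\rm c}$ the circuit power per antenna and $P_0$ the static power per BS.

**Remark 1 (Downlink).** By duality [17], linear precoding with total power $N_uP$ achieves the SINRs (3) in the downlink. The downlink sum capacity is the maximum of $\log\det(\mathbf I+\mathbf H\,\mathrm{diag}(p)\mathbf H^\dagger)$ over $p\ge0$ with $\sum p_u\le N_u$. This function is concave, with partial derivatives $1-e_u$ at $p=\mathbf 1$. The downlink capacity thus lies between $\mathcal L$ and $\mathcal L+\sum_ue_u$, within one nat per user of (2).

## III. Capacity and Outage Probability Analysis

### A. Analysis of the Capacity

Let $Q_M(t)=e^{-t}\sum_{k=0}^{M-1}t^k/k!$, and define
$$\psi_M(y)=\delta\int_0^\infty z^{\delta-1}Q_M(z+yz^\delta)\,dz,\qquad F_M(y)=\frac1\delta\int_0^y\psi_M(t)\,dt. \tag{5}$$
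Our capacity expression is
$$\boxed{\,C_*=\lambda_uF_1(x_*)+\lambda_bF_M(y_*)-\frac{x_*y_*}{\delta\kappa}\,} \tag{6}$$
where $(x_*,y_*)$ solves
$$x=\kappa\lambda_b\psi_M(y),\qquad y=\kappa\lambda_u\psi_1(x). \tag{7}$$

Three random objects explain these functions.

- $Z_y$ is the positive solution of $Z+yZ^\delta=\Theta$, where $\Theta$ is Gamma distributed with shape $M$ and scale 1.
- $S_x$ is the one-sided stable variable with $\mathrm Ee^{-sS_x}=e^{-xs^\delta}$.
- $\mathbf W_y=\sum_iw_i\mathbf h_i\mathbf h_i^\dagger$, where $\{w_i\}$ is a PPP with mean measure $y\nu/(\kappa\Gamma(1+\delta))$ and the $\mathbf h_i$ are independent $\mathcal{CN}(0,\mathbf I_M)$ vectors.

**Lemma 1.**

1. $\psi_M(y)=\mathrm EZ_y^\delta$, and $y\psi_M'(y)/\psi_M(y)\in(-1,0)$ for $y>0$.
2. $\mathrm E\log(1+S_x)=F_1(x)$ and $\mathrm E(1+S_x)^{-\delta}=\psi_1(x)/\Gamma(1+\delta)$.
3. For an independent $\mathbf h\sim\mathcal{CN}(0,\mathbf I_M)$, the variable $\mathbf h^\dagger(\mathbf I+\mathbf W_y)^{-1}\mathbf h$ has the law of $Z_y$. Also, $\mathrm E\log\det(\mathbf I+\mathbf W_y)=F_M(y)$.
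4. System (7) has a unique solution. The iterates of $T(x)=\kappa\lambda_b\psi_M(\kappa\lambda_u\psi_1(x))$ converge to $x_*$ from any $x\ge0$, and
$$C_*=\min_{y>0}\Big\{\lambda_bF_M(y)+\max_{x\ge0}\Big[\lambda_uF_1(x)-\frac{xy}{\delta\kappa}\Big]\Big\}. \tag{8}$$

*Proof:* See Appendix A. ∎

For $K>0$, let $D=D(K)$ be the root in $(0,\lambda_{\min})$ of $D=K(\lambda_u-D)(M\lambda_b-D)$. Put
$$V(K)=\lambda_u\log\frac{\lambda_u}{\lambda_u-D}+M\lambda_b\log\frac{M\lambda_b}{M\lambda_b-D}-D=\int_0^KD(k)\,\frac{dk}{k}. \tag{9}$$
The second equality follows by differentiation. This is the Verdú–Shamai function [3].

**Theorem 1.** *Let*
$$K=\tfrac12\kappa\,\Gamma(1+\delta)(M+1)^{\delta-1},\qquad \Delta=2(2e^2)^{1-\delta}.$$
*For all $\lambda_b,\lambda_u,P>0$, $M\ge1$, $\alpha>2$ and every shadowing law, the Poisson network satisfies*
$$\frac\alpha2V(K)\le C\le C_*\le\frac\alpha2V(\Delta K). \tag{10}$$
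*The bound $C_L\le C_*$ also holds for every finite $L$. In particular,*
$$0\le C_*-C\le\frac\alpha2\lambda_{\min}\log\Delta\qquad\text{and}\qquad C\ge C_*/\Delta. \tag{11}$$

*Proof:* See Appendix B for the middle inequality of (10), and Appendix C for the other two. Then (11) follows from (9), because $D\le\lambda_{\min}$ and $D(k)/k$ is decreasing. ∎

The density of spatial streams is $\lambda_{\min}$. The gap per stream is below 3.5 bits for $\alpha=3$ and below 5.9 bits for $\alpha=4$. It vanishes under strong shadowing, where the Poisson assumption is no longer needed.

**Theorem 2.** *Let $\Phi_b$ and $\Phi_u$ be any independent stationary ergodic point processes with densities $\lambda_b$ and $\lambda_u$. Let $\xi_n$ be shadowing variables with $\mathrm E\xi_n^\delta=1$ and $\xi_n\to0$ in probability. Then, as $n\to\infty$,*
$$C\to C_*,\qquad p_{\rm out}\to\Pr(S_{x_*}\le\hat\gamma). \tag{12}$$
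*For $\alpha=4$, the limiting outage probability is $\mathrm{erfc}\big(x_*/(2\sqrt{\hat\gamma})\big)$.*

*Proof:* See Appendix D. ∎

The condition on $\xi_n$ is that of [11]. It holds for log-normal shadowing $\exp(\sigma N-\delta\sigma^2/2)$, with $N$ standard normal and $\sigma\to\infty$. A randomly shifted hexagonal grid is an admissible layout. Together, the two theorems show that $C_*$ is the supremum of the Poisson network's capacity over all normalized shadowing laws.

### B. Key Properties

**Property 1.** *The derivatives of $C_*$ are*
$$\frac{\partial C_*}{\partial\lambda_u}=F_1(x_*),\qquad\frac{\partial C_*}{\partial\lambda_b}=F_M(y_*),\qquad P\frac{\partial C_*}{\partial P}=\frac{x_*y_*}{\kappa}.$$

*Proof:* By Lemma 1(1), the Jacobian of (7) is nonsingular, so the solution is smooth in the parameters. By (7), the right side of (6) is stationary in $(x_*,y_*)$. Only the explicit dependence on the parameters therefore contributes. ∎

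**Property 2.** *For a fixed antenna density $M\lambda_b$, the value of $C_*$ is largest at $M=1$.*

*Proof:* By (1), each diagonal entry of $\mathbf W_y$ has the law of $S_y$. Hadamard's inequality gives $F_M\le MF_1$. Now apply (8). ∎

**Property 3.** *In the Poisson network with $\lambda_u\le M\lambda_b$ and any shadowing, $p_{\rm out}\le(1+\hat\gamma)(KM\lambda_b)^{-1/2}$.*

*Proof:* By (18) in Appendix C, the mean of $e_u$ is asymptotically at most $\bar e=1-D(K)/\lambda_u$. Since $M\lambda_b-D(K)\ge M\lambda_b\bar e$, the equation for $D(K)$ gives $KM\lambda_b\bar e^2\le1$. Markov's inequality completes the proof. ∎

Thus linear cooperation removes the outage floor of [1], even when users are as dense as antennas.

## IV. Throughput and Energy Efficiency Analyses

### A. Throughput Analysis

**Proposition 1.** *In the Poisson network with any shadowing,*
$$\frac\alpha2\lambda_{\min}\log\Big(1+\frac{K\lambda_{\max}}e\Big)\le C\le\frac\alpha2\lambda_{\min}\log(1+\Delta K\lambda_{\max}).$$

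*Proof:* Regard $V(K)$ as a symmetric function of the two densities $a=\lambda_{\min}$ and $b=\lambda_{\max}$. It is the stationary value of $a\log(1+x)+b\log(1+y)-xy/K$, attained at $x=K(b-D)$ and $y=K(a-D)$. Hence $\partial V/\partial a=\log(1+x)$.

When $a$ is replaced by $sa$ with $0<s<1$, we have $Kb(1-s)\le x\le Kb$. Integrate over $s$, and apply Jensen's inequality to $t\mapsto\log(1+e^t)$. This gives $a\log(1+Kb/e)\le V(K)\le a\log(1+Kb)$, and (10) applies. ∎

Since $K$ is of order $P^\delta M^{\delta-1}$, there are two regimes. The implied constants depend only on $\alpha$.

- **For $M\lambda_b\le\lambda_u$,** the capacity is of order $M\lambda_b\log(1+P^\delta M^{\delta-1}\lambda_u)$, which is linear in the BS density.
- **For $M\lambda_b\ge\lambda_u$,** it is of order $\lambda_u\log(1+(PM)^\delta\lambda_b)$, which is logarithmic in the BS density.

For a network without cooperation, a logarithmic range was found in [1] by data fitting.

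### B. Network Energy Efficiency Analysis

Let $\eta_*$ denote (4) with $C_*$ in place of $C$. The Poisson network has $\eta_*/\Delta\le\eta_{\rm EE}\le\eta_*$, and $\eta_{\rm EE}\to\eta_*$ in the setting of Theorem 2.

**Proposition 2.** *For fixed $\lambda_u$, $M$ and positive hardware parameters, $\eta_*$ attains its maximum over $(\lambda_b,P)\in(0,\infty)^2$. At every maximizer, $x_*$ is the unique positive root of*
$$F_1(x)=\Big(1+\frac\alpha2\Big)x\psi_1(x). \tag{13}$$
*The SINR law in (12) at this operating point therefore depends only on $\alpha$.*

*Proof:* Since $D(k)\le k(\lambda_u-D(k))M\lambda_b$, (9) and (10) give $C_*\le(\lambda_u/\delta)\log(1+cP^\delta\lambda_b)$ for a constant $c$. Hence $\eta_*\to0$ when the denominator of (4) tends to $0$ or $\infty$. It also tends to $0$ when the denominator stays in a compact subset of $(0,\infty)$ and $P\lambda_b\to0$. So an interior maximum exists.

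Adding the two first-order conditions gives $\lambda_b\,\partial C_*/\partial\lambda_b+P\,\partial C_*/\partial P=C_*$. By Property 1, (6) and (7), this is (13).

For uniqueness, note that $\psi_1(e^s)=\int_{\mathbb R}\exp(v-e^{v/\delta}-e^{s+v})\,dv$ is log-concave in $s$, by Prékopa's theorem. Therefore
$$\frac{F_1(x)}{x\psi_1(x)}=\frac1\delta\int_0^1\frac{\psi_1(tx)}{\psi_1(x)}\,dt$$
is nondecreasing. It is analytic and runs from $\alpha/2$ to $\infty$, so it takes the value $1+\alpha/2$ exactly once. ∎

## V. Numerical Results

The following values are evaluations of the formulas, not simulations. Take $\alpha=4$, $M=1$ and $\lambda_b=\lambda_u=\lambda$, and write $\mathrm{SNR}=P(\pi\lambda)^2$. Then $x_*=y_*$ and $\psi_1(x)=\frac{\sqrt\pi}2e^{x^2/4}\mathrm{erfc}(x/2)$.

**Table II. Limiting performance per user, with $\hat\gamma=1$**

| $x_*$ | SNR (dB) | Capacity (bits) | MMSE rate $F_1(x_*)$ (bits) | $p_{\rm out}$ |
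|---|---|---|---|---|
| 1 | 0.3 | 2.43 | 2.00 | 0.48 |
| 2 | 9.5 | 4.43 | 3.31 | 0.16 |
| 4 | 20.0 | 7.36 | 4.99 | 0.005 |

For $\alpha=4$, the root of (13) is about $1.94$. The design that maximizes $\eta_*$ thus has a mean MMSE rate of about $3.2$ bits per user, for every $M$, user density and hardware.

## VI. Conclusions

We characterized the capacity of a cooperative Poisson network within a constant gap per stream, uniformly in densities, antennas, power and shadowing. Under strong shadowing, we obtained the exact limits of the capacity and the outage probability for all ergodic layouts. The exact capacity for a fixed shadowing law, such as $\xi=1$, remains open, as does the rate of convergence in Theorem 2.

## Appendix

We use two facts about a PPP $\Phi$ with mean measure $\mu$ on a general space [18, Thms. 4.1 and 20.4].

- *Mecke's formula:* $\mathrm E\sum_{z\in\Phi}f(z,\Phi\setminus z)=\int\mathrm Ef(z,\Phi)\,\mu(dz)$ for $f\ge0$.
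- *Harris's inequality:* two square-integrable functions of $\Phi$ that are both nondecreasing under the addition of points have nonnegative covariance.

Let $\mathbf G_b$ be the diagonal block of $(\mathbf I+\mathbf H\mathbf H^\dagger)^{-1}$ at BS $b$. Adding a positive semidefinite term to a positive definite matrix decreases its inverse. Extending it to a larger positive definite matrix increases the old block of its inverse. This gives the following rule, in the weak sense and in the semidefinite order.

**(Mon)** Adding a user increases every $e_u$ and decreases every $\mathbf G_b$. Adding a BS does the opposite.

### A. Proof of Lemma 1

1) We have $\Pr(Z_y>z)=Q_M(z+yz^\delta)$, so $\psi_M(y)=\mathrm EZ_y^\delta$ and $y\psi_M(y)=M-\mathrm EZ_y$. Since $\partial Z_y/\partial y<0$, the first has a negative derivative and the second a positive one.

2) Take expectations in
$$\log(1+S)=\int_0^\infty e^{-s}(1-e^{-sS})\frac{ds}s,\qquad(1+S)^{-\delta}=\frac1{\Gamma(\delta)}\int_0^\infty s^{\delta-1}e^{-s-sS}ds, \tag{14}$$
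and differentiate the first result in $x$.

3) Theorem 1 of [9] states that $\Pr(\mathbf h^\dagger(\mathbf I+\mathbf W_y)^{-1}\mathbf h>z)=Q_M(z+yz^\delta)$, which is the first claim. By (1), the integral of $\log(1+wz)$ against the mean measure of $\{w_i\}$ is $yz^\delta/\delta$. Insert the terms of $\mathbf W_y$ at independent uniform times in $[0,1]$, and sum the jumps of the log-determinant. Mecke's formula gives the expected total $\int_0^1(y/\delta)\psi_M(ty)\,dt=F_M(y)$.

4) The map $T$ is increasing and bounded, and $T(0)>0$. By part 1, $T(x)/x$ is strictly decreasing. So $T$ has one fixed point, which attracts every orbit.

Let $J(y)$ be the expression in braces in (8), and let $x(y)$ be the unique inner maximizer. Then $\delta\kappa J'(y)=\kappa\lambda_b\psi_M(y)-x(y)$. Since $F_1$ and $F_M$ are unbounded, $J\to\infty$ at both ends of $(0,\infty)$. At a minimizer, $x(y)=\kappa\lambda_b\psi_M(y)>0$, and the inner first-order condition is the second equation of (7). ∎

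### B. Proof of the Upper Bound in Theorem 1

Fix $L$ and $y>0$. Give each BS an independent copy of $\mathbf W_y$, viewed as artificial interference that no other BS hears. Remove each artificial term at an independent uniform time in $[0,1]$, and switch on each real user at such a time. At time $t$, the received covariance is
$$\mathbf A_t=\mathbf I+\mathbf W(t)+\mathbf H(t)\mathbf H(t)^\dagger,$$
where $\mathbf W(t)$ is block diagonal. The mean of $L^{-2}\log\det\mathbf A_t$ is $\lambda_bF_M(y)$ at $t=0$ and $C_L$ at $t=1$.

Place a test user uniformly in $\mathbb T$. Let its channel $\mathbf v$ have blocks $\sqrt{g_b}\,\mathbf h_b$, and set
$$Y_b=\mathbf h_b^\dagger(\mathbf A_t^{-1})_{bb}\mathbf h_b,\qquad x_t=\kappa L^{-2}\,\mathrm E\sum_bY_b^\delta.$$
The traces of all added and removed terms are almost surely summable, so the change in $\log\det\mathbf A_t$ is the sum of its jumps. Apply Mecke's formula to the upward and downward jumps separately, as in Lemma 1(3). Both totals have finite mean because $\mathbf A_t^{-1}\preceq\mathbf I$. We obtain
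$$C_L-\lambda_bF_M(y)=\int_0^1\Big[\lambda_u\mathrm E\log(1+\mathbf v^\dagger\mathbf A_t^{-1}\mathbf v)-\frac{x_ty}{\delta\kappa}\Big]dt. \tag{15}$$
By (8), it suffices to show that the expectation in (15) is at most $F_1(x_t)$.

Multiplying the $\mathbf h_b$ by independent uniform phases does not change their law. Averaging over these phases with Jensen's inequality bounds the expectation by $\mathrm E\log(1+X)$, where $X=\sum_bg_bY_b$.

Now condition on the positions of the active users and the test user, and write $\mathrm E'$ for the conditional mean. The BSs form an independently marked PPP. The mark of a BS consists of all its channels, its artificial interference, and an extra uniform label in $\{1,\dots,m\}$.

Let $X_j$ be the part of $X$ contributed by label $j$. Adding a BS extends $\mathbf A_t$ and so increases every $Y_b$. Each $X_j$ is therefore a nondecreasing function of the marked PPP. For $s>0$, put $\Psi=\mathrm E'\sum_b(1-e^{-sg_bY_b})\le\lambda_bL^2$. Since $1-e^{-z}$ is subadditive, $1-\mathrm E'e^{-sX_j}\le\Psi/m$. Repeated use of Harris's inequality gives, for large $m$,
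$$\mathrm E'e^{-sX}\ge\prod_{j=1}^m\mathrm E'e^{-sX_j}\ge(1-\Psi/m)^m.$$
Letting $m\to\infty$ and applying Jensen's inequality yields $\mathrm Ee^{-sX}\ge e^{-\mathrm E\Psi}$.

The $Y_b$ do not depend on the position or the shadowing of the test user. Extending the integral over its position to $\mathbb R^2$ and using (1), we get $\mathrm E\Psi\le x_ts^\delta$. By (14), $\mathrm E\log(1+X)\le F_1(x_t)$. ∎

### C. Proof of the Lower Bound and the Gap in Theorem 1

Put $\tau=1/(M+1)$. Since $\mathbf H\mathbf H^\dagger$ and $\mathbf H^\dagger\mathbf H$ have the same nonzero eigenvalues,
$$\mathcal D\triangleq P\frac{\partial\mathcal L}{\partial P}=\sum_u(1-e_u)=\sum_b(M-\operatorname{tr}\mathbf G_b).$$
We bound $D_L=\mathrm E\mathcal D/L^2$ from below and then integrate over the power.

**Lemma 2.** *Fix all channels except the one between $u$ and $b$. Let that one be $\sqrt g\,\mathbf h$, and put $\varphi(g)=\mathrm E_{\mathbf h}[e_u\operatorname{tr}\mathbf G_b]$. Then $\varphi(g)=\frac d{dg}\mathrm E_{\mathbf h}\mathcal L$, and $(g+\tau)\varphi(g)$ is nondecreasing.*

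*Proof:* Let $\mathbf B\preceq\mathbf I$ be the value of $\mathbf G_b$ when $u$ is deleted. Completing the square in (3) gives
$$\mathcal L=\text{const}+\log(k+\mathbf v^\dagger\mathbf B\mathbf v),\qquad \mathbf v=\sqrt g\,\mathbf h-\mathbf c,$$
where $k\ge1$ and $\mathbf c$ are fixed, and $k+\mathbf v^\dagger\mathbf B\mathbf v=1/e_u$. By the Sherman–Morrison formula,
$$\sum_i\frac{\partial^2\mathcal L}{\partial v_i\,\partial\bar v_i}=e_u\operatorname{tr}(\mathbf B-e_u\mathbf B\mathbf v\mathbf v^\dagger\mathbf B)=e_u\operatorname{tr}\mathbf G_b.$$
The heat equation for the Gaussian density gives the first claim.

For the second claim, let $\mathbf R=(\mathbf B/k)^{1/2}$, and let $(\zeta_0,\boldsymbol\zeta)\sim\mathcal{CN}(0,\mathbf I_{M+1})$ be independent of $\mathbf h$. Up to a constant, $\mathcal L$ is the mean of $\log|\zeta_0+\boldsymbol\zeta^\dagger\mathbf R\mathbf v|^2$ over $(\zeta_0,\boldsymbol\zeta)$. Write $\boldsymbol\zeta=\sqrt\Theta\,\boldsymbol\omega$, where $\boldsymbol\omega$ is a unit vector independent of the Gamma variable $\Theta$. Put $\beta=\|\mathbf R\boldsymbol\omega\|^2\le1$ and $a=|\boldsymbol\omega^\dagger\mathbf R\mathbf c|^2$.

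Given $\boldsymbol\zeta$, the variable $\zeta_0+\boldsymbol\zeta^\dagger\mathbf R\mathbf v$ is complex Gaussian with variance $1+g\beta\Theta$, and its mean has squared modulus $a\Theta$. Using $\frac d{dt}\mathrm E\log|w+\sqrt t\,\zeta_0|^2=t^{-1}e^{-|w|^2/t}$, we get
$$\varphi(g)=\mathrm E\Big[\frac{\beta\Theta}{1+g\beta\Theta}\exp\Big(-\frac{a\Theta}{1+g\beta\Theta}\Big)\Big].$$
The exponential factor is nondecreasing in $g$, and $\beta\le1$. Hence
$$\frac d{dg}\big[(g+\tau)\varphi(g)\big]\ge\mathrm E\big[\beta\,\Theta(1-\tau\Theta)f(\Theta)\big],\qquad f(\theta)=\frac{e^{-a\theta/(1+g\beta\theta)}}{(1+g\beta\theta)^2}.$$
For fixed $\boldsymbol\omega$, the function $f$ is nonincreasing, so replacing $f(\Theta)$ by $f(1/\tau)$ can only lower the right side. The result is zero, because $\mathrm E[\Theta(1-\tau\Theta)]=M-\tau M(M+1)=0$. ∎

*Step 1: One link.* Add a user $u$ at the origin and a BS $b$ at $z$, and let $g$ be the gain between them. Define
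$$q(z)=\lambda_u\lambda_b\mathrm E[e_u\operatorname{tr}\mathbf G_b],\qquad d(z)=\lambda_u\lambda_b\mathrm E[g\,e_u\operatorname{tr}\mathbf G_b],\qquad p(z)=\mathrm E\frac g{g+\tau}.$$
Since $\mathcal D=\sum_{b,u}g_{bu}\,\partial\mathcal L/\partial g_{bu}$, Lemma 2 and Mecke's formula give $D_L=\int_{\mathbb T}d(z)\,dz$.

The gain $g$ is independent of the other channels. Both $g/(g+\tau)$ and $(g+\tau)\varphi(g)$ are nondecreasing in $g$, so Chebyshev's association inequality gives $\mathrm E[g\varphi(g)]\ge p(z)\,\mathrm E[(g+\tau)\varphi(g)]$. Therefore
$$d(z)\ge\tau p(z)q(z). \tag{16}$$

*Step 2: The sign of the correlation.* For Borel sets $A,A'\subset\mathbb T$, let $U=\sum_{u\in A}e_u$ and $U'=\sum_{b\in A'}\operatorname{tr}\mathbf G_b$. Given $\Phi_u$, the BSs marked with their channels form a PPP. By (Mon), $U$ is nonincreasing and $U'$ is nondecreasing in this process. Harris's inequality gives $\operatorname{Cov}(U,U'\mid\Phi_u)\le0$.

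Again by (Mon), $\mathrm E[U\mid\Phi_u]$ is nondecreasing and $\mathrm E[U'\mid\Phi_u]$ is nonincreasing in $\Phi_u$. A second use of Harris's inequality gives $\operatorname{Cov}(U,U')\le0$. By translation invariance on the torus,
$$\operatorname{Cov}(U,U')=\int_A\int_{A'}\big(q(z'-z)-\bar q\big)\,dz'\,dz,\qquad\bar q=(\lambda_u-D_L)(M\lambda_b-D_L).$$
Thus $q\le\bar q$ almost everywhere.

*Step 3: The total correlation.* For $A=A'=\mathbb T$, we have $U=N_u-\mathcal D$ and $U'=MN_b-\mathcal D$. Since $N_u$ and $N_b$ are independent,
$$-\operatorname{Cov}(U,U')=\operatorname{Cov}(N_u,\mathcal D)+M\operatorname{Cov}(N_b,\mathcal D)-\operatorname{Var}\mathcal D.$$
Let $\mathcal D^{(u)}$ be the value of $\mathcal D$ with $u$ deleted. Mecke's formula gives $\operatorname{Cov}(N_u,\mathcal D)=\mathrm E\sum_u(\mathcal D-\mathcal D^{(u)})$. By (Mon), $\mathcal D-\mathcal D^{(u)}\le1-e_u$, so this covariance is at most $\mathrm E\mathcal D$. Likewise, deleting BS $b$ lowers $\mathcal D$ by at most $M-\operatorname{tr}\mathbf G_b$, so $\operatorname{Cov}(N_b,\mathcal D)\le\mathrm E\mathcal D$. Hence
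$$\int_{\mathbb T}(\bar q-q(z))\,dz\le(M+1)D_L=D_L/\tau. \tag{17}$$

*Step 4: The lower bound.* Using (16), (17), $p\le1$ and $q\le\bar q$, we get
$$\tau\bar q\int_{\mathbb T}p=\tau\int_{\mathbb T}pq+\tau\int_{\mathbb T}p\,(\bar q-q)\le2D_L.$$
By (1), $\frac\tau2\int_{\mathbb T}p\to\frac12\kappa\Gamma(1+\delta)\tau^{1-\delta}=K$ as $L\to\infty$. Since $D_L\le\lambda_{\min}$, it follows that
$$\liminf_{L\to\infty}D_L\ge D(K). \tag{18}$$
Now $C_L=\int_0^PD_L(P')\,dP'/P'$, and $K$ is proportional to $P^\delta$. Fatou's lemma and (9) give $C\ge V(K)/\delta$.

*Step 5: The gap.* Fix $\Theta$ and put $r=Z_y/\Theta$, so that $y=\Theta^{1-\delta}(1-r)r^{-\delta}$. A change of variable gives
$$\int_0^yZ_t^\delta\,dt=\Theta\big[(1-\delta)(1-r)-\delta\log r\big].$$
By convexity, $e^{(1-\delta)(1-r)}\le r+e^{1-\delta}(1-r)\le r^\delta+e^{1-\delta}(1-r)$. The bracket is therefore at most $\log(1+e^{1-\delta}y\Theta^{\delta-1})$. Jensen's inequality with the weight $\Theta/M$ yields
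$$\delta F_M(y)\le M\log(1+c_My),\qquad c_M=e^{1-\delta}\,\mathrm E\Theta^\delta/M.$$
Here $c_1=e^{1-\delta}\Gamma(1+\delta)$ and $c_M\le(e/M)^{1-\delta}$, so $K'\triangleq\kappa c_1c_M\le\Delta K$. Rescaling $x$ and $y$ in (8) shows that, for every $y>0$,
$$\delta C_*\le M\lambda_b\log(1+y)+\max_{x\ge0}\big[\lambda_u\log(1+x)-xy/K'\big].$$
Take $y=D/(M\lambda_b-D)$ with $D=D(K')$. The maximum is at $x=D/(\lambda_u-D)$, and the right side equals $V(K')\le V(\Delta K)$. ∎

### D. Proof of Theorem 2

For the outage probability, it suffices to prove convergence along every sequence $L=L_n$ that grows fast enough. Fix a rational $\varepsilon>0$, and call a link an *edge* if its gain exceeds $\varepsilon$. The *truncated network* has all other channels set to zero. Given the positions, the edges are independent.

*Step 1: The edges at one node.* For a user $v$, define, with probabilities conditional on the positions,
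$$m_v(t)=\sum_b\Pr(g_{bv}>t),\qquad s_v=\sum_b\Pr(g_{bv}>\varepsilon)^2.$$
With $R=(P\xi_n/t)^{1/\alpha}$, the quantity $m_v(t)$ is the average over $R$ of the number of BSs within distance $R$ of $v$. Let $\chi(r)$ be the mean absolute difference between $\lambda_b$ and the empirical BS density in a disc of radius $r$. Then $\chi\le2\lambda_b$, and $\chi(r)\to0$ as $r\to\infty$ by the mean ergodic theorem.

The position of the typical user is uniform and independent of $\Phi_b$. By dominated convergence,
$$\limsup_{L\to\infty}\mathrm E|m_v(t)-\lambda_b\nu(t,\infty)|\le\mathrm E[\pi R^2\chi(R)].$$
The right side tends to zero with $n$, because $\mathrm ER^2$ is constant and $R\to0$ in probability. These two facts also give $\mathrm ER\to0$. So, for $t=\varepsilon$ and an independent copy $R'$,
$$\mathrm Es_v\le\lambda_b\pi\,\mathrm E\min(R,R')^2\le\lambda_b\pi(\mathrm ER)^2\to0.$$
The same statements hold for the typical BS, with $\lambda_u$ in place of $\lambda_b$.

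Let $L_n$ grow fast enough that these limits hold for all rational $t$. Since $m_v$ is monotone and its limit is continuous and vanishes at infinity, the convergence is uniform on $t\ge\varepsilon$, in probability. Call a node *bad* if this uniform error or $s_v$ exceeds $\vartheta_n$. If $\vartheta_n\to0$ slowly enough, the expected number of bad nodes is $o(L^2)$.

*Step 2: The local limit.* Le Cam's inequality states that independent points, present with probabilities $p_i$, are within total variation distance $\sum p_i^2$ of the PPP with the same mean measure (see [11]). The degree of a typical user or BS therefore converges to a Poisson law. Its mean also converges, so the degrees are uniformly integrable.

For any $j$, a set $A$ of nodes has at most $j|A|+\sum_v\deg(v)\mathbf 1\{\deg(v)>j\}$ neighbors. Thus the neighbors of a set of expected size $o(L^2)$ again form such a set. For fixed $k$, the typical user is consequently within $k$ edges of a bad node with probability $o(1)$.

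Explore the graph breadth first from the typical user. Suppose a good node is examined after $j$ nodes have been found. Its unrevealed links to those nodes contain an edge with probability at most $j\sqrt{\vartheta_n}$. Omitting those nodes changes $m_v$ by at most the same amount. By Le Cam's inequality, the gains of its edges to new nodes converge to the required PPP.

By induction over the exploration, the ball of radius $k$, with its channels, converges in law to the first $k$ generations of the following tree. The gains from a user to its child BSs form a PPP with mean measure $\lambda_b\nu$ on $(\varepsilon,\infty)$. Those from a BS to its child users form a PPP with mean measure $\lambda_u\nu$ on $(\varepsilon,\infty)$. All these processes and all fading vectors are independent.

*Step 3: The influence of distant nodes.* In the truncated network, delete all BSs outside the ball of radius $2k$. This lowers the root's SINR by (Mon), and disconnects the users outside the ball. Deleting instead all users outside the ball of radius $2k+1$ raises the SINR, and disconnects the BSs outside that ball. The SINR therefore lies between the values computed in these two balls alone.

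*Step 4: The recursion on the tree.* Deleting the root of a tree separates its subtrees. The Schur complement formula then gives, for a root user and a root BS respectively,
$$\mathrm{SINR}=\sum_bg_b\,\mathbf h_b^\dagger\mathbf G_b\mathbf h_b,\qquad\mathbf G=\Big(\mathbf I+\sum_ug_ue_u\mathbf h_u\mathbf h_u^\dagger\Big)^{-1}. \tag{19}$$
The sums run over the children, and $\mathbf G_b$ and $e_u$ are computed in their subtrees.

Realize the trees for all $\varepsilon$ inside the tree with $\varepsilon=0$. At every node, $\sum g\|\mathbf h\|^2<\infty$ almost surely, since $\delta<1$. As $e_u\le1$ and $\mathbf G_b\preceq\mathbf I$, dominated convergence shows that the recursion of any fixed depth converges, as $\varepsilon\to0$, to the recursion with $\varepsilon=0$.

For $\varepsilon=0$, suppose that the child users of a BS have SINR law $S_x$. The products $g_ue_u$ form a PPP with mean measure $\lambda_u\mathrm E[(1+S_x)^{-\delta}]\,\nu$. By Lemma 1(2), the matrix sum in (19) has the law of $\mathbf W_y$ with $y=\kappa\lambda_u\psi_1(x)$. By Lemma 1(3) and (1), a user whose children are such BSs has
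$$\mathrm Ee^{-s\,\mathrm{SINR}}=\exp\big(-\kappa\lambda_b\psi_M(y)s^\delta\big),$$
which is the transform of $S_{T(x)}$. Depth 0 gives $x=0$, and depth 1 gives $x=\kappa\lambda_b\psi_M(0)$. By Lemma 1(4), both the even and the odd depths converge in law to $S_{x_*}$.

*Step 5: Removing the truncation.* Each $e_u$ is a diagonal entry of $(\mathbf I+\mathbf J)^{-1}$, where
$$\mathbf J=\begin{pmatrix}0&\mathbf H\\-\mathbf H^\dagger&0\end{pmatrix}.$$
Since $\mathbf J$ is skew-Hermitian, this inverse has operator norm at most 1. Mark truncated quantities by $\varepsilon$. The resolvent identity gives $\sum_u|e_u-e_u^\varepsilon|^2\le2\|\mathbf H-\mathbf H^\varepsilon\|_F^2$. For the typical user, uniformly in $n$ and $L$,
$$\mathrm E|e_u-e_u^\varepsilon|^2\le2M\lambda_b\int_0^\varepsilon t\,\nu(dt)=O(\varepsilon^{1-\delta}).$$

Let $f$ be any nondecreasing Lipschitz function on $[0,1]$. Apply Steps 2–4 to $\mathrm Ef(e_u^\varepsilon)$, and let $n\to\infty$, then $\varepsilon\to0$, then $k\to\infty$. We obtain $\mathrm Ef(e_u)\to\mathrm Ef(1/(1+S_{x_*}))$. The SINR thus converges in law to $S_{x_*}$, whose distribution is continuous. This proves the outage statement. For $\delta=1/2$, the stable law is the Lévy distribution, which gives the erfc formula.

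*Step 6: The capacity.* Add the users in the order of independent uniform times in $[0,1]$. Each increases $\mathcal L$ by $\log(1+\mathrm{SINR})$, computed with the earlier users as interferers. Hence
$$C_L=\lambda_u\int_0^1\mathrm E\log\big(1+\mathrm{SINR}^{(t)}\big)\,dt,$$
where $\mathrm{SINR}^{(t)}$ is the typical SINR after the users are independently thinned to density $t\lambda_u$. The thinned process is stationary and ergodic, so Step 5 applies for each $t$. Moreover, uniformly in $n$, $L$ and $t$,
$$\Pr(\mathrm{SINR}^{(t)}>\theta)\le\mathrm E\sum_b\min\big(1,g_b\|\mathbf h_b\|^2/\theta\big)=O(\theta^{-\delta}),$$
so the logarithms are uniformly integrable. By the reverse Fatou lemma in $L$ and dominated convergence in $n$,
$$\lim_{n\to\infty}\limsup_{L\to\infty}\Big|C_L-\int_0^{\lambda_u}F_1(x_*(\lambda))\,d\lambda\Big|=0,$$
where $x_*(\lambda)$ solves (7) at user density $\lambda$. By (10), $C_*\to0$ as $\lambda_u\to0$. Property 1 then shows that the integral equals $C_*$. ∎
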